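\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rrule}{Reduction-Rule}
\newtheorem*{brule}{Branching-Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CPCP}{\textsc{Co-Path/Cycle Packing}}
\newcommand{\CPP}{\textsc{Co-Path Packing}}
\newcommand{\Keep}{\mathtt{Keep}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\problem}[2]{\par\noindent\rule{\linewidth}{0.2mm}\\
#1\\ \textbf{Instance:} A graph $G$ and a budget $k$.\\
\textbf{Question:} #2\\ \rule[1ex]{\linewidth}{0.2mm}\par}

\title{Solving Co-Path/Cycle Packing and Co-Path Packing\\
in $O^*(2.8^k)$ Time by Simple Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
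\maketitle

\begin{abstract}
In \CPCP{}, at most $k$ vertices are to be removed from a graph so that only paths and cycles are left. In \CPP{}, only paths may be left.
Liu and Xiao broke the $3^k$ barrier for these problems, with a deterministic $O^*(2.8192^k)$-time algorithm for the first and a randomized $O^*(2.9241^k)$-time algorithm for the second.
Their proof needs a long case analysis, a pathwidth bound for sparse graphs, two dynamic programs and cut \& count.
We give a short elementary proof of a stronger statement: one deterministic branching algorithm solves both problems in $O^*(2.8^k)$ time and polynomial space.
The algorithm has one reduction rule and four steps, and its analysis uses no outside result.
The idea is to remember a single vertex that the previous branching decided to keep.
\end{abstract}

\section{Introduction}

A vertex cover is a set of vertices whose removal leaves only isolated vertices.
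If the surviving vertices may have up to $d$ neighbors each, \textsc{Vertex Cover} becomes \textsc{$d$-Bounded-Degree Vertex Deletion}.
This paper concerns the case $d=2$, which arises in computational biology~\cite{chen} and has its own name.

\problem{\CPCP}{Can at most $k$ vertices be removed from $G$ so that every remaining component is a path or a cycle?}

Forbidding the cycles gives a second problem, whose constraint is no longer local.

\problem{\CPP}{Can at most $k$ vertices be removed from $G$ so that every remaining component is a path?}

\head{Related Work.}
Chen et al.~\cite{chen} solved both problems in $O^*(3.24^k)$ time, and Feng et al.~\cite{feng} reached $O^*(3^k)$ with randomization.
On the deterministic side, Xiao~\cite{xiao} obtained $O^*(3.07^k)$ for \CPCP{}, and Tsur~\cite{tsur22} obtained $O^*(3^k)$ for both problems.

Liu and Xiao~\cite{liuxiao} were the first to go below $3^k$; see Table~\ref{tab:history}.
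For \CPCP{} they use three reduction rules and five branching steps, one of which has six subcases.
They bound the pathwidth of what remains by a theorem of Fomin et al.~\cite{fgss}, and finish by dynamic programming in exponential space.
For \CPP{} they modify the rules and design a second, randomized dynamic program based on cut \& count~\cite{cutcount}.
They ask whether \CPP{} can be solved deterministically faster than $O^*(3^k)$.
Deterministic single-exponential dynamic programs were found later~\cite{ltx}, but in September 2026 the best deterministic bound in terms of $k$ was still $O^*(3^k)$~\cite{tsur26a}.

The recent preprints refuting the Exponential Time Hypothesis have led to much stronger asymptotic bounds.
Tsur~\cite{tsur26b} derives a deterministic $2^{o(k)}n^{O(1)}$-time algorithm for \CPP{}.
He reduces to small graphs of low degree and calls a counting algorithm of Wu and Wang~\cite{wuwang}, which rests on the tensor contraction bound of~\cite{openai}.
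He also reports a subexponential algorithm of Kundu et al.~\cite{kundu} for hitting any finite family of induced subgraphs, which covers \CPCP{}.
On that route the main work is done by the imported algorithms.
Our aim is a complete proof from first principles, and we do not compete with these running times.

\begin{table}[t]
\centering
\caption{Single-exponential bounds for the two problems. For the subexponential bounds of~\cite{kundu,tsur26b}, see the text.}\label{tab:history}
\vspace{1mm}
\begin{tabular}{c|l|l|l}
\hline
Year & Reference & \textsc{Co-Path/Cycle} & \textsc{Co-Path}\\
\hline
2010 & Chen et al.~\cite{chen} & $O^*(3.24^k)$ & $O^*(3.24^k)$\\
2015 & Feng et al.~\cite{feng} & $O^*(3^k)$, randomized & $O^*(3^k)$, randomized\\
2016 & Xiao~\cite{xiao} & $O^*(3.07^k)$ & --\\
2022 & Tsur~\cite{tsur22} & $O^*(3^k)$ & $O^*(3^k)$\\
2024 & Liu and Xiao~\cite{liuxiao} & $O^*(2.8192^k)$ & $O^*(2.9241^k)$, randomized\\
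2026 & This paper & $O^*(2.8^k)$ & $O^*(2.8^k)$\\
\hline
\end{tabular}
\end{table}

\head{Our Contributions.}
We solve both problems deterministically in $O^*(2.8^k)$ time and polynomial space (Theorem~\ref{thm:main}).
This implies both main theorems of~\cite{liuxiao}, including their space bounds, and gives an elementary answer to the question asked there.
The proof is the same for the two problems. It involves no path decomposition, dynamic programming or randomness.

We start from the usual rule for a vertex $v$ of degree at least 3: delete $v$, or delete all but two of its neighbors.
Its branching factor is 4 at degree 3, and 3 at degree 4.
However, in every branch but one, $v$ survives with degree 2 and is known to be outside the solution.
We pass $v$ to the recursive call as a \emph{root}, and branch next at the nearest vertex of degree at least 3.
That vertex has a neighbor that need not be deleted, so branching on it is cheaper.
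A root is useless if its component needs no further deletion, but then this branch alone can replace all the branches that keep $v$.
Charging a factor $5/3$ for having no root balances the analysis.

Several ingredients are known.
The usual rule is Branching-Rule (B1) of~\cite{liuxiao}, and its version with one neighbor kept has the same branches as their (B2).
Our reduction rule is a standard replacement argument that extends their rule for triangles with one neighbor.
Exchanging a deleted vertex for a nearby one is used in~\cite{liuxiao,tsur22}.
Giving credit to instances that allow a cheap next branching follows the auxiliary-parameter analysis of Fernau~\cite{fernau}.
What we add is the root, together with steps that either preserve it or pay for its loss.

\head{Reading Guide.}
Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:alg} contains the whole proof, and Section~\ref{sec:concl} concludes.
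Liu and Xiao also obtain an $O^*(5^p)$-time algorithm for \CPP{} on path decompositions of width $p$.
We do not need this by-product, but Appendix~\ref{app} gives a short independent proof of it.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $n$ is the number of vertices.
The notation $O^*$ hides factors polynomial in $n$.
We write $N(v)$ for the neighborhood of $v$ and $d(v)$ for its degree.
The subgraph induced by $X$ is $G[X]$, and $G-X$ is obtained by removing $X$. We shorten $G-\{v\}$ to $G-v$, and identify a component with its vertex set.
A vertex is \emph{heavy} if its degree is at least 3, and \emph{light} otherwise.

Fix one of the two problems.
A graph is \emph{good} if all its components are paths or cycles (for \CPCP{}), or all are paths (for \CPP{}). A single vertex counts as a path.
In both cases a good graph has no heavy vertex, and induced subgraphs and disjoint unions of good graphs are good.
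A \emph{solution} of $G$ is a set $S\subseteq V(G)$ such that $G-S$ is good.
It is a \emph{$k$-solution} if $|S|\le k$, and it \emph{avoids} the vertices outside $S$.

\section{A Parameterized Algorithm for Both Problems}\label{sec:alg}

We first define the instances of the recursion and their weights.
We then give the rules, and finally the four steps built from them.
Throughout, $c=2.8$.

\subsection{Rooted Instances}

\begin{definition}
An \emph{unrooted instance} is a pair $(G,k)$.
It is \emph{feasible} if $G$ has a $k$-solution, and its \emph{weight} is $\frac53c^k$.

A \emph{rooted instance} is a triple $(G,k,r)$, where $r$ is a light vertex whose component in $G$ is not good.
It is \emph{feasible} if $G$ has a $k$-solution avoiding $r$, and its \emph{weight} is $c^k$.
\end{definition}

Given an instance $I$ whose graph $G$ is not good, we will compute in polynomial time a list of instances, the \emph{children} of $I$, with three properties.
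\begin{enumerate}
\item[(C1)] Each child has graph $G-D$ and budget $k-|D|$ for some nonempty $D\subseteq V(G)$.
\item[(C2)] If $I$ is feasible, then some child is feasible.
\item[(C3)] The total weight of the children is at most the weight of $I$.
\end{enumerate}
Property (C1) will always be immediate, so we only check (C2) and (C3).

\subsection{Reduction and Branching Rules}

Both rules rely on the following observation.

\begin{lemma}\label{lem:cut}
Let $C$ be a good component of $G-D$.
If a $k$-solution $S$ of $G$ has at least $|D|$ vertices in $C\cup D$, then $(G-D,k-|D|)$ is feasible.
\end{lemma}
\begin{proof}
The set $S\setminus(C\cup D)$ has size at most $k-|D|$.
Removing it from $G-D$ leaves the disjoint union of $G[C]$ and an induced subgraph of $G-S$, which is good.
\end{proof}

\begin{rrule}
If, for some vertex $z$, the graph $G-z$ has a good component $C$ such that $G[C\cup\{z\}]$ is not good, then the only child is the unrooted instance $(G-z,k-1)$.
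\end{rrule}

Every solution meets $C\cup\{z\}$, so Lemma~\ref{lem:cut} gives (C2).
Since $\frac53c^{k-1}\le c^k$, (C3) holds whether or not the instance had a root.
We call $G$ \emph{reduced} if this rule does not apply.

\begin{lemma}\label{lem:reduced}
Let $G$ be reduced.
\begin{enumerate}
\item[(a)] Every component of $G$ that is not good contains a heavy vertex.
\item[(b)] If $y$ is heavy in $G$ and $z\ne y$, then the component of $y$ in $G-z$ is not good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise the component is a cycle, and the rule applies to any of its vertices.
(b) Let $C$ be this component. The vertex $y$ is heavy in $G[C\cup\{z\}]$, so that graph is not good. If $C$ were good, the rule would apply.
\end{proof}

The next rule lists the ways of keeping a heavy vertex $v$, possibly together with one given neighbor.
It does not require $G$ to be reduced.

\begin{brule}[$\Keep(G,k,v,K)$]
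Let $v$ have degree $d\ge3$ in $G$, and let $K\subseteq N(v)$ with $|K|\le1$.
Let $\mathcal D$ be the family of all $(d-2)$-element subsets of $N(v)\setminus K$.
\begin{enumerate}
\item[(i)] If the component of $v$ in $G-D$ is good for some $D\in\mathcal D$, choose one such $D$ and output only the unrooted instance $(G-D,k-d+2)$.
\item[(ii)] Otherwise, output the rooted instance $(G-D,k-d+2,v)$ for every $D\in\mathcal D$.
\end{enumerate}
\end{brule}

In (ii), $v$ is a valid root: it has degree 2 in $G-D$, and its component is not good.

\begin{lemma}\label{lem:keep}
If $G$ has a $k$-solution avoiding $K\cup\{v\}$, then $\Keep(G,k,v,K)$ outputs a feasible instance.
In any case, the total weight of its output is at most
\[
3c^{k-1}\ \text{ if }K=\emptyset,\qquad
2c^{k-1}\ \text{ if }|K|=1,\qquad
3c^{k-2}\ \text{ if }|K|=1\text{ and }d\ge4.
\]
\end{lemma}
\begin{proof}
Such a solution $S$ avoids at most two neighbors of $v$, so it contains some $D'\in\mathcal D$.
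In (ii), the set $S\setminus D'$ shows that the instance for $D'$ is feasible.
In (i), let $C$ be the component of $v$ in $G-D$.
Then $D'\subseteq N(v)\subseteq C\cup D$ and $|D'|=|D|$, so Lemma~\ref{lem:cut} applies.

We have $|\mathcal D|=\binom d2$ if $K=\emptyset$, and $|\mathcal D|=d-1$ otherwise.
In particular $|\mathcal D|\ge2>\frac53$, so the total weight is at most $|\mathcal D|\,c^{k-d+2}$ in both (i) and (ii).
Raising $d$ by one at most doubles $|\mathcal D|$, and $c>2$, so this bound decreases with $d$.
Substituting $d=3$ and $d=4$ gives the stated values.
\end{proof}

Two exchange arguments make a root useful.
The first moves it next to a heavy vertex.

\begin{lemma}\label{lem:walk}
Let $r$ be light, and let $u,v$ be the last two vertices of a shortest path from $r$ to the set of heavy vertices, so that $u$ is light and $v$ is heavy.
If $G$ has a $k$-solution avoiding $r$, then it has one avoiding $u$.
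\end{lemma}
\begin{proof}
Let $S$ be a $k$-solution avoiding $r$, and suppose that $u\in S$.
Then $u\ne r$, so $N(u)=\{t,v\}$, where $t$ is the light vertex before $u$ on the path.
Let $S'=(S\setminus\{u\})\cup\{v\}$.
The graph $G-S'$ arises from an induced subgraph of $G-S$ by adding $u$, whose only possible neighbor is $t$.
This creates no cycle and, as $t$ is light in $G$, no heavy vertex.
\end{proof}

The second shows that the heavy vertex can sometimes be kept as well.

\begin{lemma}\label{lem:swap}
Let $v$ have exactly three neighbors $u,a,b$, where $u$ is light in $G$, $a$ is light in $G-b$, and $b$ is light in $G-a$.
If $G$ has a $k$-solution avoiding $u$, then it has one avoiding both $u$ and $v$.
\end{lemma}
\begin{proof}
Let $S$ be a $k$-solution with $u\notin S$ and $v\in S$.
We show that $S_a=(S\setminus\{v\})\cup\{a\}$ or $S_b=(S\setminus\{v\})\cup\{b\}$ is a solution.
The vertices $v,u,b$ are light in $G-a$, and no other vertex has larger degree in $G-S_a$ than in $G-S$.
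So $G-S_a$ has no heavy vertex, and by symmetry neither has $G-S_b$.
This settles \CPCP{}.

For \CPP{}, suppose that both graphs contain a cycle.
These cycles pass through $v$.
Hence $G-S$ contains a $u$--$b$ path that misses $a$, and a $u$--$a$ path that misses $b$.
But $u$ is light and $v\in S$, so the component of $u$ in $G-S$ is a path with $u$ as an end.
Whichever of $a,b$ comes first on this path separates $u$ from the other, a contradiction.
\end{proof}

\subsection{Steps}

The Reduction-Rule is used whenever it applies. So from now on $G$ is reduced and not good.

\head{Step 1} (Unrooted instances).
Choose a heavy vertex $v$, which exists by Lemma~\ref{lem:reduced}(a).
The children are $(G-v,k-1)$ and the output of $\Keep(G,k,v,\emptyset)$.
A solution either contains $v$ or avoids it, so (C2) holds by Lemma~\ref{lem:keep}.
The total weight is at most
\[
\tfrac53c^{k-1}+3c^{k-1}=\tfrac{14}{3}c^{k-1}=\tfrac53c^k.
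\]

The other three steps treat a rooted instance $(G,k,r)$.
By Lemma~\ref{lem:reduced}(a), the component of $r$ contains a heavy vertex, so we can choose $u$ and $v$ as in Lemma~\ref{lem:walk}.
By that lemma, when checking (C2) we may assume that $G$ has a $k$-solution $S$ avoiding $u$.

\head{Step 2} ($v$ has degree at least 4).
The children are $(G-v,k-1)$ and the output of $\Keep(G,k,v,\{u\})$.
As in Step 1, they cover the cases $v\in S$ and $v\notin S$.
Since $c^2=7.84$, the total weight is at most
\[
\tfrac53c^{k-1}+3c^{k-2}=\tfrac{23}{3}c^{k-2}<c^k.
\]

In the last two steps $v$ has degree 3, and we write $N(v)=\{u,a,b\}$.

\head{Step 3} ($a$ is light in $G-b$, and $b$ is light in $G-a$).
The children are the output of $\Keep(G,k,v,\{u\})$.
Lemmas~\ref{lem:swap} and~\ref{lem:keep} give (C2), and the total weight is at most
\[
2c^{k-1}<c^k.
\]

\head{Step 4} (The remaining case).
By symmetry, let $a$ be heavy in $G-b$.
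We create children for three cases, which together cover every $S$ and thus give (C2).
\begin{itemize}
\item \emph{$a\in S$.}
Take $(G-a,k-1,u)$, of weight $c^{k-1}$.
The light vertex $u$ is a valid root, because its component in $G-a$ contains $v$ and so is not good by Lemma~\ref{lem:reduced}(b).

\item \emph{$a\notin S$ and $v\in S$.}
If $a$ is heavy in $G-v$, take the output of $\Keep(G-v,k-1,a,\emptyset)$.
Otherwise take $(G-v,k-1,a)$. Here $a$ is a valid root by Lemma~\ref{lem:reduced}(b), since it is heavy in $G$.
Either way the weight is at most $3c^{k-2}$, because $c<3$.

\item \emph{$a\notin S$ and $v\notin S$.}
Since $S$ avoids $v$ and its neighbors $u$ and $a$, it contains $b$.
Take the output of $\Keep(G-b,k-1,a,\{v\})$, of weight at most $2c^{k-2}$.
\end{itemize}
The total weight is at most
\[
c^{k-1}+3c^{k-2}+2c^{k-2}=7.8\,c^{k-2}<c^k.
\]

We have now defined children satisfying (C1)--(C3) for every instance whose graph is not good.

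\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \CPCP{} and for \CPP{} that runs in $O^*(2.8^k)$ time and polynomial space.
\end{theorem}
\begin{proof}
We may assume $0\le k\le n$.
Starting from the unrooted instance $(G,k)$, explore the tree of children depth first.
Discard an instance if its budget is negative.
Otherwise, stop and accept if its graph is good, and explore its children if not.
Reject if the search ends without accepting.

If the algorithm accepts, then by (C1) the vertices deleted on the way to the accepting instance form a $k$-solution of $G$.
Conversely, let $(G,k)$ be feasible.
By (C2) we can pass to a feasible child as long as the graph is not good.
The budget drops each time, and a feasible instance has a nonnegative budget.
So we reach a good graph with a nonnegative budget, and the algorithm accepts.

By (C3), each level of the tree has total weight at most $\frac53c^k$.
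An instance that is not discarded has weight at least 1 and, by (C1), depth at most $k$.
Hence there are at most $\frac53(k+1)c^k$ such instances.
Each has $O(n^2)$ children, which are computed in polynomial time.
The search stores only the lists of children along one branch, so it uses polynomial space.
\end{proof}

As in~\cite{liuxiao}, an exact algorithm follows by monotone local search~\cite{mls}.
That theorem concerns an implicitly given family of subsets of an $n$-element set.
If one can decide in $O^*(c^j)$ time whether a given set $X$ extends to a member of the family by adding at most $j$ elements, then one can decide in $O^*((2-1/c)^{n+o(n)})$ time whether the family is nonempty.
For the family of $k$-solutions, the extension question is the instance $(G-X,\min\{j,k-|X|\})$, and $2-1/2.8<1.6429$.

\begin{corollary}
Both problems have deterministic $O(1.6429^n)$-time algorithms.
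\end{corollary}

\section{Conclusion}\label{sec:concl}

Remembering one kept vertex is enough to bring plain branching below $3^k$ for \CPCP{} and \CPP{}.
Triangles need no steps of their own, and acyclicity costs only a few lines in Lemmas~\ref{lem:reduced}, \ref{lem:walk} and~\ref{lem:swap}.
We chose $c=2.8$ to keep the arithmetic simple.
The bottleneck is Step 4, which requires $c^2\ge c+5$, that is, $c\ge(1+\sqrt{21})/2\approx2.7913$.
We leave open whether a root helps in the same way for \textsc{$d$-Bounded-Degree Vertex Deletion} with $d\ge3$.

\appendix

\section{A Short Proof of the Pathwidth By-Product}\label{app}

Nothing above depends on this appendix.
A \emph{path decomposition} of width $p$ is a sequence of vertex sets of size at most $p+1$, such that each vertex lies in a nonempty interval of the sets and each edge lies within some set.
As in cut \& count~\cite{cutcount}, we let unwanted objects cancel modulo 2.
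We cancel a cycle against its reversal, an idea used by Bj\"orklund~\cite{bjorklund} for Hamiltonicity.

\begin{theorem}[Liu and Xiao~\cite{liuxiao}]
On graphs supplied with a path decomposition of width $p$, \CPP{} has a randomized $O^*(5^p)$-time algorithm that errs with probability at most $1/3$.
\end{theorem}
\begin{proof}
A \emph{configuration} is a set $S$ of at most $k$ vertices, together with an orientation of $G-S$ in which all in-degrees and out-degrees are at most 1.
Give a vertex $v$ the factor $x_v$ if $v\in S$, the factor $y_v$ if $v\notin S$ and $v$ has in-degree 0, and the factor 1 otherwise.
Let $P$ be the sum, over all configurations, of the product of the factors.
We view $P$ as a polynomial over a field $\mathbb F$ of characteristic 2 with $3n\le|\mathbb F|<6n$.

A set $S$ occurs in a configuration only if $G-S$ has no heavy vertex.
In that case each component with an edge has exactly two admissible orientations.
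So $S$ contributes $\prod_{v\in S}x_v$ times one factor per component.
This factor is $y_v$ for an isolated vertex $v$, it is $y_s+y_t$ for a path with ends $s\ne t$, and it is $1+1=0$ for a cycle.
Different sets $S$ have different $x$-parts.
Hence $P\ne0$ exactly when $G$ has a $k$-solution.
We evaluate $P$ at a uniformly random point and accept if the value is nonzero.
A nonzero polynomial of total degree at most $n$ vanishes there with probability at most $n/|\mathbb F|\le1/3$~\cite{schwartz}.

To evaluate $P$, sweep along the decomposition.
Introduce each vertex, process each edge once while both its ends are active, and forget each vertex after its last set. At most $p+1$ vertices are active at any time.
An active vertex has one of five states: ``deleted'', or its current pair of in-degree and out-degree in $\{0,1\}^2$.
For each assignment of states and each number $j\le k$ of deletions so far, store the sum, over the matching partial configurations, of the product of the factors of the forgotten vertices.
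Initially the only nonzero entry is 1, for $j=0$.
\begin{itemize}
\item An introduced vertex is either deleted, which raises $j$ by one, or given the state $(0,0)$.
\item An edge with a deleted end changes nothing. Any other edge is oriented in each direction that keeps the in-degrees and out-degrees at most 1, and the entry is passed to the resulting states.
\item To forget a vertex, multiply by its factor, which its state determines, and sum over its five states.
\end{itemize}
The final entries add up to the value of $P$, and each of the polynomially many updates takes $O^*(5^p)$ time.
\end{proof}

\end{document}
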